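\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RI}{\mbox{\rm\bf RI}}
\newcommand{\NA}{\mbox{\rm\bf NA}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}

\begin{document}

\title{A complete class of anytime-valid tests for conditional moment
hypotheses with lagged information}
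\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all e-processes for hypotheses made of finitely many moment
constraints per date, each holding conditionally on the information of an
earlier date, as happens for multi-step forecasts. Every such e-process is
dominated by the guaranteed wealth of a single Borel betting strategy. This
carries the theorem of Clerico (2026) from lag one to arbitrary lags. For
lagged e-values, we identify the admissible e-processes and merging
functions, with the theorems of Vovk and Wang (2024) and Wang (2025) as
extreme cases. We also show that the usual average of $h$ interleaved
products needs a threshold correction asymptotic to $\log\log h$. The known
bound was $e\log h$.
\end{abstract}

\noindent Key words: E-process, complete class, multi-step forecasts,
imperfect information, super-hedging.

\smallskip
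\noindent AMS (2020) Subject Classification: 62L10, 62C07, 60G42.

\section{Introduction}

Anytime-valid testing is well understood when the null hypothesis constrains
each observation given the whole past. If $Y_t\ge0$ and
$\E[Y_t\,|\,\Gc_{t-1}]\le1$, one bets a fraction of the current wealth at
each date, and nothing better can be done. This was proved for a fixed number
of e-values by Vovk and Wang \cite{VW}. Recently, Clerico \cite{Cle} showed
that, under finitely many such conditional constraints, every e-process is
dominated by a predictable product of affine e-variables. See \cite{LRR} for
unconditional constraints.

A forecast issued $h\ge2$ periods in advance leads instead to a hypothesis of
the form
\begin{equation}\label{eq lag}
\E[Y_t\,|\,\Gc_{t-h}]\le1 ,
\end{equation}
and here much less is known. Products are no longer valid. Supermartingales
are of no use either (Remark \ref{rem super}), as for the exchangeability
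hypothesis of \cite{RRLK}. Henzi and Ziegel \cite{HZ} split the dates into
$h$ arithmetic progressions and average the $h$ resulting products. This
average is not an e-process and has to be corrected. One can anticipate the
worst outcome of the pending bets \cite{HZ}, raise the rejection threshold by
a factor $e\log h$ \cite{AHZ}, or apply an adjuster \cite{CR}. These are
sufficient constructions. To our knowledge, the problem of finding
\emph{all} valid procedures, and hence of deciding which can be improved, has
remained open. The only other solved case is that of a lag as long as the
sample, where Wang \cite{Wang} showed that only weighted averages are
admissible.

We solve this problem for arbitrary lags and finitely many Borel constraints
per date, under a relative interior condition. The horizon is infinite, and
no boundedness, continuity or dominating measure is assumed. For
\eqref{eq lag}, the answer is as follows. A gambler starts with one unit. At
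date $t-h$ she pays a stake $b_t\ge0$ out of her cash, and at date $t$ she
receives $b_tY_t$. Her cash
\[
L_t=1+\sum_{u\le t}b_uY_u-\sum_{u\le t+h-1}b_u
\]
must remain non-negative. Then the admissible e-processes are exactly these
cash processes.

The idea comes from the work of Bouchard \cite{Bou} on markets with
transaction costs and general information; see also \cite{KS} for the
frictionless case. When prices are not observed, the change in a portfolio
cannot serve as a control. Bouchard takes the \emph{order} as the control,
lets its payoff be non-adapted, and finds that the dual variables constrain
only the conditional expectation of this payoff given the agent's
information. He obtains closedness from a ``key property'', going back to
\cite{KRS}: a strategy that cannot lose can be reversed. Our gambler is in
the same position. She cannot choose the factor by which her wealth will be
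multiplied, since she does not know what this wealth will be when the bet is
settled. She can choose the stake, and the null models are then exactly the
dual variables.

The proofs of \cite{Bou} work under one reference probability, whereas our
hypothesis is not dominated. Without such a probability, closedness for
non-adapted prices is proved in \cite[Section 2]{BN}, but the duality there,
like the pointwise one of \cite{BFM}, is for adapted prices. We apply the key
property on finite sets of scenarios. Combined with Novikov's separation
theorem, this gives a pointwise duality with non-adapted payoffs and Borel
orders. The use of finitely supported measures is borrowed from \cite{BFM}.
To handle optional stopping we add the stopping date to the scenario, as is
done for American options in \cite{ADOT}. We do not treat infinitely many
constraints per date.

Section \ref{sec abstract} contains the duality and the complete class
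theorem. Section \ref{sec appl} deals with \eqref{eq lag}. There we identify
the admissible procedures, find the best growth rate against i.i.d.\
alternatives up to a factor $2$, and show that the exact correction for the
average of \cite{HZ} is asymptotic to $\log\log h$.

\section{The abstract formulation}\label{sec abstract}

Throughout, $\Zs$ is a non-empty standard Borel space and $\Zs^0$ is a
single point. We write $z_{1:t}=(z_1,\dots,z_t)$. A function on $\Zs^t$ is
also viewed as a function of longer paths, and as a random variable when it
is evaluated at the data. Inequalities between such functions hold
everywhere.

\subsection{The model}

We are given Borel maps $g_t:\Zs^t\to\R^d$ and integers $0\le s(t)<t$, for
$t\ge1$. The sequence $s$ is non-decreasing and tends to infinity. Lag $h$
corresponds to $s(t)=(t-h)^+$. A set $I\subset\{1,\dots,d\}$ indexes the
inequality constraints, and we put
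\[
\Ac:=\{a\in\R^d:a^i\ge0\mbox{ for }i\in I\},\qquad
K:=\{x\in\Ac:x^i=0\mbox{ for }i\notin I\}.
\]
A \emph{null model} is a probability space with a filtration
$(\Gc_t)_{t\ge0}$ and an adapted $\Zs$-valued process $(Z_t)_{t\ge1}$, such
that each $g_t$ is integrable and
\begin{equation}\label{eq null}
\E[g_t\,|\,\Gc_{s(t)}]\in-K\quad\mbox{a.s.},\qquad t\ge1 .
\end{equation}
As in \cite{HZ,AHZ}, the filtration may contain more than the data. An
\emph{e-process} is a sequence of Borel maps $E_t:\Zs^t\to[0,\infty)$,
$t\ge0$, such that $\E[E_\tau]\le1$ in every null model and for every finite
$(\Gc_t)$-stopping time $\tau$.

A \emph{strategy} is a sequence $b$ of Borel maps $b_t:\Zs^{s(t)}\to\Ac$.
Its wealth is
\[
W^b_t:=1+\sum_{u=1}^tb_u\cdot g_u .
\]
Set $\ell(0):=0$ and $\ell(\theta):=\max\{u:s(u)<\theta\}$ for $\theta\ge1$.
Then $\ell(\theta)\ge\theta$, and $u\le\ell(\theta)$ if and only if
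$s(u)<\theta$. Thus $\ell(\theta)$ is the date by which all orders placed
before $\theta$ are settled. The \emph{guaranteed wealth} is
\[
L^b_\theta(z):=\inf\big\{W^b_{\ell(\theta)}(z,z'):
z'\in\Zs^{\ell(\theta)-\theta}\big\},\qquad z\in\Zs^\theta .
\]
We call $b$ \emph{solvent} if $L^b_\theta\ge0$ for all $\theta$. Our only
assumption is the following, where ri denotes the relative interior.

\medskip
\noindent\RI: For all $t\ge1$ and $z\in\Zs^{t-1}$, we have
$0\in{\rm ri}\,C_t(z)$, where
\[
C_t(z):={\rm conv}\{g_t(z,w):w\in\Zs\}+K .
\]

For a single inequality, such as a comparison of two scores, \RI\ says that
$g_t$ can be negative after every history. We use it in the following form.

\begin{Lemma}\label{lem nu}
Assume \RI. For all $t\ge1$, $z\in\Zs^{t-1}$ and $w\in\Zs$, there is a
finitely supported probability $\nu$ on $\Zs$ such that $\nu(\{w\})>0$ and
$\int g_t(z,\cdot)\,d\nu$ belongs to $-K$, with strictly negative coordinates
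in $I$.
\end{Lemma}

\pf Let $\kappa\in K$ be the indicator vector of $I$. Since
$g_t(z,w)+\kappa\in C_t(z)$, condition \RI\ provides $\varepsilon>0$,
$\kappa'\in K$ and a finitely supported probability $\nu'$ with
$-\varepsilon(g_t(z,w)+\kappa)=\int g_t(z,\cdot)\,d\nu'+\kappa'$. Take
$\nu:=(\varepsilon\delta_w+\nu')/(1+\varepsilon)$. \ep

\begin{Remark}{\rm
If $g_t(z)=g(z_t)$ for all $t$ and a null model exists, then \RI\ is no
restriction. Indeed, if it fails, some linear form $a$ is non-negative and
not identically zero on $C:={\rm conv}\,g(\Zs)+K$. Then $a\in\Ac$ and
$a\cdot g\ge0$. By \eqref{eq null}, $a\cdot g(Z_t)=0$ a.s., and the
constraints $i\in I$ with $a^i>0$ hold with equality. Replace $\Zs$ by
$\{a\cdot g=0\}$ and remove these indices from $I$. The null models are
unchanged and the dimension of the span of $C$ decreases. After at most $d$
steps, \RI\ holds.}
\end{Remark}

\subsection{A pointwise duality for non-adapted payoffs}

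In this subsection, $\Omega$ is any standard Borel space. For each $t\ge0$,
we have a Borel observation map $H_t$ from $\Omega$ into a standard Borel
space $\Hs_t$, and a Borel payoff $G_t:\Omega\to\R^{d_t}$. We suppose that

\smallskip
(a) $H_{t+1}(\omega)=H_{t+1}(\omega')$ implies $H_t(\omega)=H_t(\omega')$;

(b) for each $\omega$, $G_t(\omega)=0$ for all but finitely many $t$.

\smallskip\noindent
No relation between the payoffs and the observations is required. An
\emph{order process} is a sequence $\eta$ of maps $\eta_t:\Hs_t\to\R^{d_t}$.
Its gain from date $t$ on is
\[
V_t(\eta):=\sum_{u\ge t}\eta_u(H_u)\cdot G_u .
\]
Let $\Dc$ be the convex cone of finitely supported maps
$q:\Omega\to[0,\infty)$ such that
\[
\sum_{\omega:\,H_t(\omega)=x}q(\omega)G_t(\omega)=0
\qquad\mbox{for all }t\ge0,\ x\in\Hs_t .
\]
A set of the form $\{q>0\}$ with $q\in\Dc$ is called a \emph{support}. Finite
unions of supports are supports. Our no-arbitrage condition is

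\medskip
\noindent\NA: Every point of $\Omega$ belongs to a support.

\medskip
The next lemma plays the role of the key property of \cite{Bou}.

\begin{Lemma}\label{lem KP}
Let $\Lambda$ be a support and $x\in\Hs_t$. If $V_t(\eta)\ge0$ on
$\Lambda\cap\{H_t=x\}$, then $V_t(\eta)=0$ on this set.
\end{Lemma}

\pf Write $\Lambda=\{q>0\}$. By (a), $\{H_t=x\}$ is a union of level sets of
$H_u$ for each $u\ge t$. Hence $qV_t(\eta)$ sums to zero over $\{H_t=x\}$.
\ep

\begin{Theorem}\label{thm dual}
Assume \NA\ and let $f:\Omega\to\R$ be Borel. Then
$\sum_\omega q(\omega)f(\omega)\le0$ for all $q\in\Dc$ if and only if
$f\le V_0(\eta)$ on $\Omega$ for some Borel order process $\eta$.
\end{Theorem}

We shall use Novikov's separation theorem \cite[Theorem 28.5]{Kec}: if
countably many analytic subsets of a standard Borel space have empty
intersection, then they have Borel supersets with empty intersection.

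\medskip
\pf The ``if'' part holds because $qV_0(\eta)$ sums to zero. We prove the
converse.

\step{1} Say that a Borel function $\varphi$ is \emph{finitely hedgeable from
$t$} if, for each finite $\Lambda\subset\Omega$, some order process satisfies
$V_t(\eta)\ge\varphi$ on $\Lambda$. By (b), this is a finite system of linear
inequalities in finitely many of the unknowns $\eta_u(x)$. By Farkas' lemma
and our hypothesis, $f$ is finitely hedgeable from $0$. We claim the
following.

\smallskip
\emph{If $\varphi$ is finitely hedgeable from $t$, there is a Borel map
$\eta_t$ such that $\varphi-\eta_t(H_t)\cdot G_t$ is finitely hedgeable from
$t+1$.}

\smallskip\noindent
Given the claim, induction yields a Borel $\eta$ such that
$f-\sum_{u<t}\eta_u(H_u)\cdot G_u$ is finitely hedgeable from $t$, for all
$t$. Taking $\Lambda=\{\omega\}$ and $t$ large, we get
$f(\omega)\le V_0(\eta)(\omega)$ from (b). It remains to prove the claim.

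\step{2} For $x\in\Hs_t$ and a finite set $\Lambda$, let
\begin{align*}
P(x,\Lambda)&:=\{\eta_t(x):V_t(\eta)\ge\varphi
 \mbox{ on }\Lambda\cap\{H_t=x\}\},\\
R(x,\Lambda)&:=\{\eta_t(x):V_t(\eta)\ge0
 \mbox{ on }\Lambda\cap\{H_t=x\}\},
\end{align*}
where $\eta$ ranges over all order processes. Both sets decrease as $\Lambda$
grows. The first is the projection of a non-empty polyhedron, and the second
is the projection of its recession cone. So $P(x,\Lambda)$ is a non-empty
closed polyhedron with recession cone $R(x,\Lambda)$. We show that the closed
set $P(x):=\bigcap_\Lambda P(x,\Lambda)$ is not empty.

If $\Lambda$ is a support, Lemma \ref{lem KP} shows that $R(x,\Lambda)$ is a
linear space. Choose a support $\Lambda_0$ for which its dimension is
minimal, and put $R:=R(x,\Lambda_0)$. For every support
$\Lambda\supset\Lambda_0$ we have $R(x,\Lambda)=R$, so that
$P(x,\Lambda)+R=P(x,\Lambda)$. Therefore $P(x,\Lambda)\cap R^\perp$ is a
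non-empty closed convex set with trivial recession cone, and so it is
compact. These compact sets form a downward directed family and thus have a
common point. By \NA, every finite set lies in a support containing
$\Lambda_0$. Hence this point belongs to $P(x)$.

\step{3} We now select a point of $P(x)$ in a Borel way. For a compact cube
$B\subset\R^{d_t}$, let $N(B):=\{x:P(x)\cap B=\emptyset\}$. By compactness,
$x\in N(B)$ if and only if there are $m\ge1$ and
$\omega_1,\dots,\omega_m\in\{H_t=x\}$ with
\begin{equation}\label{eq infeas}
P(x,\{\omega_1,\dots,\omega_m\})\cap B=\emptyset .
\end{equation}
The tuples which have a common value $x$ of $H_t$ and satisfy
\eqref{eq infeas} form a Borel subset of $\Omega^m$. To see this, split
$\Omega^m$ into countably many Borel pieces, according to the first date
$T\ge t$ after which all the $G_u(\omega_i)$ vanish, and according to which
equalities $H_u(\omega_i)=H_u(\omega_j)$, $u\le T$, hold. On each piece,
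\eqref{eq infeas} says that a linear system of fixed size, with Borel
coefficients, has no solution. The set of coefficients for which such a
system has a solution is the projection of a closed subset of a Euclidean
space, hence $\sigma$-compact. It follows that $N(B)$ is analytic.

Let $D\subset\Hs_t$ be Borel, and let $(B_j)$ be countably many compact cubes
such that, for each $x\in D$, $P(x)$ meets one of them. The analytic sets
$D\cap N(B_j)$ have empty intersection, so they have Borel supersets $A_j$
with empty intersection. The sets
$D_j:=(D\cap\bigcap_{i<j}A_i)\setminus A_j$ form a Borel partition of $D$,
and $P(x)$ meets $B_j$ for $x\in D_j$. Apply this first to $D=\Hs_t$ and the
unit cubes, then to each piece and the dyadic subcubes of its cube, and so
on. The centres of the selected cubes converge to a Borel function $\eta_t$.
Since $P(x)$ is closed, $\eta_t(x)\in P(x)$.

\step{4} Let $\Lambda$ be finite. For each $x\in H_t(\Lambda)$, choose an
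order process showing that $\eta_t(x)\in P(x,\Lambda)$. By (a), for $u>t$,
the sets $H_u(\Lambda\cap\{H_t=x\})$ are disjoint for different $x$. The
orders placed after $t$ can therefore be pasted into one process $\eta'$ with
$V_{t+1}(\eta')\ge\varphi-\eta_t(H_t)\cdot G_t$ on $\Lambda$. This proves the
claim. \ep

\subsection{Characterization of e-processes}

We return to the model \eqref{eq null} and state the main result.

\begin{Theorem}\label{thm main}
Assume \RI. A sequence of Borel maps $E_t:\Zs^t\to[0,\infty)$ is an e-process
if and only if there is a solvent strategy $b$ such that $E_t\le L^b_t$ for
all $t\ge0$.
\end{Theorem}

The proof is given in the next subsection. When $s(t)=t-1$, we have
$L^b=W^b$, and a solvent strategy satisfies
$W^b_t=W^b_{t-1}(1+\lambda_t\cdot g_t)$ with $\lambda_t=b_t/W^b_{t-1}$. (By
Lemma \ref{lem nu}, its wealth stays at zero once it has reached zero.) These
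are the products of \cite{Cle}.

\begin{Corollary}\label{cor main}
Assume \RI.

\noindent{\rm(i)} A Borel map $F:\Zs^N\to[0,\infty)$ satisfies $\E[F]\le1$ in
every null model if and only if $F\le W^b_N$ for some solvent $b$.

\noindent{\rm(ii)} Let $\phi_t:\Zs^t\to\{0,1\}$ be Borel and
$\alpha\in(0,1)$. Then $\P[\phi_t=1\mbox{ for some }t]\le\alpha$ in every
null model if and only if there is a solvent $b$ such that
$L^b_t\ge1/\alpha$ on $\{\phi_t=1\}$ for all $t$.
\end{Corollary}

\pf By Lemma \ref{lem nu}, after any history one can choose the next
observation so that $b_u\cdot g_u\le0$. Hence $L^b_N\le W^b_N$. For (i),
apply Theorem \ref{thm main} to $E_t:=F\one_{t=N}$; the converse is Lemma
\ref{lem valid} below. For (ii), apply it to $E_t:=\phi_t/\alpha$. For the
converse, stop this e-process at the first rejection, or at a deterministic
date which tends to infinity. \ep

\begin{Remark}{\rm
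The necessity in Theorem \ref{thm main} uses stopping times of filtrations
larger than that of the data. Corollary \ref{cor main} does not depend on
this convention. It only involves the law of $Z$, and \eqref{eq null} passes
to the filtration of $Z$ by the tower property.}
\end{Remark}

\subsection{Proof of Theorem \ref{thm main}}

The sufficiency rests on a lemma which allows for unbounded stakes. It adapts
a recursive argument used in \cite{Bou}.

\begin{Lemma}\label{lem valid}
In a null model, let $\beta_t$ be $\Ac$-valued and $\Gc_{s(t)}$-measurable
for $t\le N$. If $X:=\sum_{t\le N}\beta_t\cdot g_t\ge-1$, then $\E[X]\le0$.
\end{Lemma}

\pf Put $\Hc_t:=\Gc_{s(t)}$,
$X_t:=\sum_{u\le t}\beta_u\cdot\E[g_u\,|\,\Hc_t]$ and
$B_{t,k}:=\{\max_{u\le t}|\beta_u|\le k\}\in\Hc_t$. We show by backward
induction that $\E[X\,|\,\Hc_t]\le X_t$. For $t=N$, equality holds on each
$B_{N,k}$. If the inequality holds for $t+1$, then \eqref{eq null} gives
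\[
\E[X\,|\,\Hc_{t+1}]\le\sum_{u\le t}\beta_u\cdot\E[g_u\,|\,\Hc_{t+1}] .
\]
Multiply by $\one_{B_{t,k}}$, condition on $\Hc_t$ and let $k\to\infty$. This
gives the inequality for $t$. Finally, $X_1\le0$ by \eqref{eq null}. \ep

\noindent{\bf Proof of Theorem \ref{thm main}.}

\step{1} Suppose that $0\le E\le L^b$, and let $\tau$ be a bounded stopping
time in a null model. With $\beta_t:=b_t\one_{s(t)<\tau}$, we have
$1+\sum_t\beta_t\cdot g_t=W^b_{\ell(\tau)}\ge L^b_\tau\ge E_\tau\ge0$. Lemma
\ref{lem valid} gives $\E[E_\tau]\le1$, and Fatou's lemma extends this to
finite stopping times.

\step{2} Now let $E$ be an e-process. We build a market to which Theorem
\ref{thm dual} applies. Let $\Omega$ be the disjoint union of

\smallskip
-- the \emph{stopped scenarios} $(\theta,z)$, with $\theta\ge0$ and
$z\in\Zs^{\ell(\theta)}$;

-- the \emph{slack scenarios} $[u,i,z]$, with $u\ge1$, $i\in I$ and
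$z\in\Zs^{s(u)}$.

\smallskip\noindent
To a slack scenario we assign $\theta:=s(u)+1$. Let $\Hs_t$ be the disjoint
union of $\Zs^t$ and $\Omega$. Put $H_t(\omega):=z_{1:t}$ if $t<\theta$, and
$H_t(\omega):=\omega$ otherwise. The payoff $G_t$ consists of the finitely
many blocks $G^u\in\R^d$ with $s(u)=t$, defined by
\[
G^u(\theta,z):=g_u(z)\one_{s(u)<\theta},\qquad
G^u[u',i,z]:=e_i\one_{u=u'},
\]
where $(e_i)$ is the canonical basis. Conditions (a) and (b) hold, and
$G_t(\omega)=0$ for $t\ge\theta$. A finitely supported $q\ge0$ therefore
belongs to $\Dc$ if and only if, for all $u\ge1$ and $x\in\Zs^{s(u)}$,
\begin{equation}\label{eq balance}
\sum_{(\theta,z):\ \theta>s(u),\ z_{1:s(u)}=x}q(\theta,z)\,g_u(z)
=-\sum_{i\in I}q[u,i,x]\,e_i .
\end{equation}
Finally, let $f(\theta,z):=E_\theta(z)-1$, and let $f:=0$ on the slack
scenarios.

\step{3} We check \NA. Fix a stopped scenario $(\theta,\bar z)$. Draw
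$Z_1,\dots,Z_{\ell(\theta)}$ successively from laws given by Lemma
\ref{lem nu}, with $w=\bar z_u$ at date $u$. Let $q(\theta,\cdot)$ be their
joint law, and let $q(\theta',\cdot):=0$ for $\theta'\ne\theta$. For
$u>\ell(\theta)$, the left-hand side of \eqref{eq balance} vanishes. For
$u\le\ell(\theta)$, it equals $\E[g_u\one_{Z_{1:s(u)}=x}]$. This vector lies
in $-K$, and its coordinates in $I$ are strictly negative if
$\P[Z_{1:s(u)}=x]>0$. We can thus use \eqref{eq balance} to define the slack
weights. The resulting $q\in\Dc$ charges $(\theta,\bar z)$ and all
$[u,i,\bar z_{1:s(u)}]$ with $u\le\ell(\theta)$. Every slack scenario is of
this form for some $(\theta,\bar z)$.

\step{4} We check that $\sum qf\le0$ for $q\in\Dc$. We may assume that the
stopped scenarios have total weight $1$. Let $(\tau,Z_{1:\ell(\tau)})$ be
drawn according to these weights. For $u>\ell(\tau)$, draw $Z_u$, given
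$(\tau,Z_{1:u-1})$, from a law provided by Lemma \ref{lem nu}. At each date
only finitely many histories can occur, so measurability and integrability
are automatic. Set
\[
\Gc_t:=\sigma\big(Z_{1:t},\ \tau\wedge(t+1)\big),
\]
so that $\tau$ is a stopping time. On $\{\tau>s(u)\}$, the atoms of
$\Gc_{s(u)}$ are the sets $\{\tau>s(u),\,Z_{1:s(u)}=x\}$, and
\eqref{eq balance} gives \eqref{eq null} at date $u$. On $\{\tau\le s(u)\}$
we have $u>\ell(\tau)$. There, \eqref{eq null} follows from the choice of
$Z_u$, since $\Gc_{s(u)}\subset\sigma(\tau,Z_{1:u-1})$. We have built a null
model, and so $\sum qf=\E[E_\tau]-1\le0$.

\step{5} Theorem \ref{thm dual} provides a Borel $\eta$ with
$f\le V_0(\eta)$. Let $b_u$ be the block $u$ of $\eta_{s(u)}$, restricted to
$\Zs^{s(u)}$. On the slack scenarios, the inequality reads $b^i_u\ge0$ for
$i\in I$, so $b$ is a strategy. On the stopped scenarios, it reads
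$E_\theta\le W^b_{\ell(\theta)}$. Taking the infimum over the observations
after $\theta$ gives $0\le E_\theta\le L^b_\theta$. \ep

\section{Applications to lagged e-values}\label{sec appl}

We now fix $h\ge1$ and a Borel map $y:\Zs\to[0,\infty)$ with $\inf y=0$. We
take
\[
d=1,\qquad I=\{1\},\qquad s(t)=(t-h)^+,\qquad g_t=Y_t-1,\qquad Y_t:=y(Z_t).
\]
The hypothesis is then \eqref{eq lag}, with $\Gc_t:=\Gc_0$ for $t<0$. In the
terminology of \cite{AHZ}, the $Y_t$ are sequential e-values at lag $h$.
Condition \RI\ holds. The guaranteed wealth is the cash of the introduction:
$L^b_0=1$ and
\begin{equation}\label{eq cash}
L^b_t=W^b_t-\sum_{u=t+1}^{t+h-1}b_u,\qquad t\ge1 .
\end{equation}
It is Borel, so it is an e-process whenever $b$ is solvent. Taking the
infimum of $L^b_{t+1}$ over $z_{t+1}$, we see that $b$ is solvent if and only
if
\begin{equation}\label{eq solv}
b_{t+1}+\dots+b_{t+h}\le W^b_t\qquad\mbox{for all }t\ge0 .
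\end{equation}

\subsection{Admissible e-processes and merging functions}

We call \emph{merging function} a map $F$ as in Corollary \ref{cor main}(i).
An e-process, or a merging function, is \emph{admissible} if no other one
dominates it pointwise.

\begin{Theorem}\label{thm adm}
Assume that $\sup y=\infty$. The admissible e-processes are exactly the
$L^b$, and the admissible merging functions on $\Zs^N$ are exactly the
$W^b_N$, where $b$ ranges over the solvent strategies.
\end{Theorem}

\pf In view of Theorem \ref{thm main} and Corollary \ref{cor main}, it is
enough to show that there is no strict domination within either family. Let
$b$ and $b'$ be solvent.

\step{1} Suppose that $L^{b'}\ge L^b$. In \eqref{eq cash}, the only term
depending on $z_t$ is $b_t(Y_t-1)$. Letting $y(z_t)\to\infty$ shows that
$b'_t\ge b_t$, for every $t$. If $b'_u=b_u$ for all $u<t$, it follows that
$0\le L^{b'}_t-L^b_t\le(b'_t-b_t)(Y_t-1)$. Choosing $y(z_t)<1$ gives
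$b'_t=b_t$. By induction, $b'=b$.

\step{2} Suppose that $W^{b'}_N\ge W^b_N$, and fix $z\in\Zs^N$. Let the $Z_t$
be i.i.d., with a finitely supported law which charges $z_1,\dots,z_N$ and
gives $Y_t$ mean $1$. Both wealths have expectation $1$, so they agree at
$z$. \ep

Take $\Zs=[0,\infty)$ and $y(z)=z$. For $h=1$, the $W^b_N$ are the martingale
merging functions of \cite{VW}. For $h\ge N$, the stakes $b_1,\dots,b_N$ are
constants with sum at most $1$, and we obtain the weighted averages of
\cite{Wang}.

\begin{Remark}\label{rem super}{\rm
Let $h\ge2$. Take i.i.d.\ data with $\E[Y_t]\le1$, let $\Gc_0$ be trivial,
and let $\Gc_t:=\sigma(Z_{1:t+1})$ for $t\ge1$. This is a null model, and it
can be chosen to charge any given finite path. So a function of the data
which is a supermartingale in every null model is non-increasing from date
$1$ on. In particular, the domination by supermartingales found in \cite{Cle}
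fails for every lag $h\ge2$.}
\end{Remark}

\subsection{Growth rates}

Theorem \ref{thm main} also limits the power of every e-process. In this
subsection the $Z_t$ are i.i.d.\ with $\mu:=\E[Y_1]\in(1,\infty)$. Put
\[
\gamma_h:=\sup_E\ \limsup_{t\to\infty}\frac{\E[\log E_t]}{t},\qquad
\Gamma_k:=\sup_{0\le\lambda\le1}
\E\Big[\log\Big(1-\lambda+\lambda\,\frac{Y_1+\dots+Y_k}{k}\Big)\Big],
\]
where $E$ ranges over all e-processes for lag $h$.

\begin{Proposition}
For all $h,k\ge1$,
\[
\frac{\Gamma_k}{k+h-1}\le\gamma_h\le\frac{\Gamma_h}{h} .
\]
In particular, $\Gamma_h/2\le h\gamma_h\le\Gamma_h$, and
$h\gamma_h\to\log\mu$ as $h\to\infty$.
\end{Proposition}

\pf {\bf 1.} Let $E\le L^b$ with $b$ solvent, and fix $t$. Setting $b_u=0$
for $u>t$ preserves \eqref{eq solv} and gives $E_t\le W^b_{nh}$, where
$n:=\lceil t/h\rceil$. If $W^b_{jh}=0$, the wealth stays at zero. Otherwise,
\[
W^b_{(j+1)h}/W^b_{jh}=1+\sum_{i=1}^hw_i(Y_{jh+i}-1),
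\]
where the weights $w_i\ge0$ depend only on $Z_{1:jh}$ and have sum at most
$1$, by \eqref{eq solv}. Given $Z_{1:jh}$, the expected logarithm of this
ratio is a concave symmetric function of the weights. It does not decrease
when they are replaced by their mean, so it is at most $\Gamma_h$. Hence
$\E[\log E_t]\le n\Gamma_h$.

\step{2} Let $\lambda<1$ and $p:=k+h-1$. For $j\ge0$, stake
$\lambda W^b_{jp}/k$ on each of the dates $jp+1,\dots,jp+k$, and nothing on
the next $h-1$ dates. This is a strategy, because $W^b_{jp}$ is known at date
$s(jp+1)$. It satisfies $L^b_t\ge(1-\lambda)^2W^b_{jp}$ for
$jp\le t<(j+1)p$. The ratios $W^b_{(j+1)p}/W^b_{jp}$ are distributed as
$1-\lambda+\lambda(Y_1+\dots+Y_k)/k$. By concavity, $\Gamma_k$ is also the
supremum over $\lambda<1$. This gives the lower bound.

\step{3} Jensen's inequality gives $\Gamma_k\le\log\mu$. The law of large
numbers and Fatou's lemma, applied with $\lambda<1$, give
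$\Gamma_k\to\log\mu$. The last assertions follow by taking $k=h$, and by
letting first $h$ and then $k$ tend to infinity. \ep

\subsection{Interleaved products}

Let $\Zs=[0,\infty)$ and $y(z)=z$. The statistic of \cite{HZ,AHZ} is
\[
\bar M_t:=\frac1h\sum_{u=t-h+1}^tM_u,\qquad t\ge0,
\]
where $M_u:=1$ for $u\le0$ and $M_u:=M_{u-h}Y_u$ for $u\ge1$. It is the
wealth of the solvent strategy $b_t=M_{t-h}/h$, whose cash is only $M_t/h$.
We ask how much the rejection threshold has to be raised if one nevertheless
monitors $\bar M$. Let
\[
c_h:=\sup\ x\,\P[\bar M_t\ge x\mbox{ for some }t],
\]
the supremum being over $x>0$ and all null models. This is the smallest
constant such that rejecting when $\bar M_t\ge c_h/\alpha$ has level $\alpha$
for all $\alpha$. By Corollary \ref{cor main}(ii), it is also the smallest
constant such that, for each $\alpha$, some solvent strategy holds $1/\alpha$
in cash whenever $\bar M_t\ge c_h/\alpha$. In \cite{AHZ}, the bound
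$c_h\le e\log h$ for $h\ge2$ is obtained by replacing each of the $h$
products by its running maximum. The true order is much smaller, but $c_h$ is
not bounded.

\begin{Theorem}\label{thm loglog}
For all $h\ge1$ and $r\ge1$,
\begin{equation}\label{eq ch}
c_h\le(r+5)\big(1+(4+\log h)\,re^{1-r}\big).
\end{equation}
Moreover, $c_h/\log\log h\to1$ as $h\to\infty$.
\end{Theorem}

\pf We prove \eqref{eq ch} in steps 1 to 4, and the lower bound in step 5.
Fix a null model and write $x=(r+5)v$. We may assume that $v>1$, since
otherwise $x$ is below the right-hand side of \eqref{eq ch}. For
$p\in\R^h_+$, put $|p|:=\sum_kp(k)$.

\step{1} For $t\ge-h$ and $1\le k\le h$, let
$\pi_t(k):=\E[M_{t'}\,|\,\Gc_t]/h$, where $t'$ is the first date $\ge t$
congruent to $k$ modulo $h$. By \eqref{eq lag}, each $\pi(k)$ is a
non-negative supermartingale, and $\pi_{-h}(k)=1/h$. Let $\zeta$ be the first
date at which $|\pi_t|\ge v$. Ville's inequality gives
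$\P[\zeta<\infty]\le1/v$.

From now on we replace $\pi_t$ by $\pi_t\one_{t<\zeta}$. The coordinates are
still supermartingales, and now $|\pi_t|<v$. Put $a_t:=\pi_t(k)$ for
$k\equiv t$ modulo $h$. On $\{\zeta=\infty\}$, we have
$\bar M_t=a_{t-h+1}+\dots+a_t$.

\step{2} For $n\ge-1$, call $\{nh+1,\dots,nh+h\}$ a \emph{cycle}, and let
$T_n$ be the sum of the $a_t$ over it. We claim that
\begin{equation}\label{eq T}
\sum_{n\ge-1}\E\big[((T_n-v)^+)^2\big]\le v\,(4+\log h).
\end{equation}
Let $\bar\pi_t:=\E[\pi_t\,|\,\Gc_{t-1}]\le\pi_{t-1}$. For $t=nh+j$ with
$1\le j\le h$, define the martingale difference
$D_t:=\sum_{k\ge j}(\pi_t(k)-\bar\pi_t(k))$. We have
\[
\pi_{nh+k}(k)\le\pi_{nh}(k)
+\sum_{j=1}^k\big(\pi_{nh+j}(k)-\bar\pi_{nh+j}(k)\big).
\]
Summing over $k$ gives $T_n\le v+\sum_{j=1}^hD_{nh+j}$. So the left-hand side
of \eqref{eq T} is at most $\sum_t\E[D_t^2]$. To bound this sum, consider
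\[
\Phi(p):=\sum_kp(k)\log\frac{|p|}{p(k)}+4|p|-\frac2v|p|^2,\qquad|p|\le v .
\]
This function is non-negative and non-decreasing in each coordinate, and
$\Phi(\pi_{-h})\le4+\log h$. Let $\mathcal K_t$ be the relative entropy of
$\pi_t/|\pi_t|$ with respect to $\bar\pi_t/|\bar\pi_t|$. Let $\Delta_t$ be
the difference of the masses that these two probabilities give to
$\{j,\dots,h\}$. Both are set to zero if $\pi_t=0$. Since $\bar\pi_t$ is the
conditional mean of $\pi_t$,
\[
\Phi(\bar\pi_t)-\E[\Phi(\pi_t)\,|\,\Gc_{t-1}]
=\E\Big[|\pi_t|\mathcal K_t+\frac2v(|\pi_t|-|\bar\pi_t|)^2\,\Big|\,
\Gc_{t-1}\Big].
\]
On the other hand,
$|D_t|\le|\pi_t|\,|\Delta_t|+\big||\pi_t|-|\bar\pi_t|\big|$, and
$2\Delta_t^2\le\mathcal K_t$ by Pinsker's inequality. Thus
\[
D_t^2\le v|\pi_t|\mathcal K_t+2(|\pi_t|-|\bar\pi_t|)^2 .
\]
As $\Phi(\bar\pi_t)\le\Phi(\pi_{t-1})$, we get
$\E[D_t^2]\le v\,\E[\Phi(\pi_{t-1})-\Phi(\pi_t)]$. Summing over $t$ proves
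\eqref{eq T}.

\step{3} Set $\sigma_0:=-h$. For $i\ge1$, let $\sigma_i$ be the first date
$t>\sigma_{i-1}$ at which the sum of the $a_u$ over the interval
$(\sigma_{i-1}\vee(t-h),\,t]$ is at least $4v$. When $\sigma_i$ is finite,
call this interval $J_i$. The sum over $J_i$ is less than $5v$, since
$a_u<v$. The $J_i$ are disjoint and each meets at most two cycles. So each
has a part which lies in one cycle and has sum at least $2v$. Hence the
number of finite $\sigma_i$, $i\ge1$, is at most
\[
\sum_n\frac{T_n}{2v}\one_{T_n\ge2v}\le\frac1{v^2}\sum_n((T_n-v)^+)^2 .
\]
By \eqref{eq T},
\begin{equation}\label{eq count}
\sum_{i\ge1}\P[\sigma_i<\infty]\le\frac{4+\log h}{v} .
\end{equation}
Suppose that $\zeta=\infty$ and $\bar M_t\ge(r+5)v$ for some $t\ge0$. Then
$(t-h,t]$ contains some $\sigma_i$ with $i\ge1$. For the first of them, we
have $(t-h,\sigma_i]\subset J_i$. Therefore
\[
B_i:=a_{\sigma_i+1}+\dots+a_{\sigma_i+h}\ge rv .
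\]

\step{4} We work on $\{\sigma_i<\infty\}$ and write $\sigma=\sigma_i$. The
dates $\sigma+1,\dots,\sigma+h$ are distinct modulo $h$, so
\[
\E[a_{\sigma+j}+\dots+a_{\sigma+h}\,|\,\Gc_{\sigma+j}]
\le|\pi_{\sigma+j}|\le v,\qquad1\le j\le h .
\]
We use the classical argument for the energy inequality. We have
$B_i^m\le m!\sum_{j_1\le\dots\le j_m}a_{\sigma+j_1}\cdots a_{\sigma+j_m}$.
Summing over $j_m,j_{m-1},\dots$ in turn gives
$\E[B_i^m\,|\,\Gc_\sigma]\le m!\,v^m$. Hence
$\E[e^{\lambda B_i/v}\,|\,\Gc_\sigma]\le1/(1-\lambda)$ for $0\le\lambda<1$.
With $\lambda=1-1/r$, this yields
$\P[B_i\ge rv\,|\,\Gc_\sigma]\le re^{1-r}$. Together with step 1 and
\eqref{eq count}, we obtain
\[
\P[\bar M_t\ge x\mbox{ for some }t]
\le\frac{1+(4+\log h)\,re^{1-r}}{v},
\]
which is \eqref{eq ch}. The choice $r=\log\log h+2\log\log\log h$ shows that
$\limsup c_h/\log\log h\le1$.

\step{5} For the lower bound, we let the final wealth go to one unknown
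product, whose index is revealed slowly. Fix an integer $q\ge2$ and
$\varepsilon\in(0,1)$. For large $h$, set
\[
\rho:=1-\frac1q,\qquad
m:=\Big\lfloor\frac{(1-\varepsilon)\log\log h}{|\log\rho|}\Big\rfloor,\qquad
n_*:=\Big\lfloor\frac{\log h}{2m\log q}\Big\rfloor .
\]
Let $h'$ be the largest multiple of $q^{mn_*}$ not exceeding $h$. Since
$q^{mn_*}\le\sqrt h$, we have $h'/h\to1$.

Let $U$ be uniform on $S_0:=\{1,\dots,h'\}$. Suppose that, for some $n<n_*$,
we have defined an interval $S_n\ni U$ whose size $\#S_n$ is divisible by
$q^{m(n_*-n)}$. Cut it into consecutive intervals $S_{n,1},\dots,S_{n,m+1}$,
of sizes $\#S_n\,\rho^{j-1}/q$ for $j\le m$ and $\#S_n\,\rho^m$ for $j=m+1$.
These sizes are divisible by $q^{m(n_*-n-1)}$. Let $S_{n+1}$ be the interval
which contains $U$.

For $t=nh+k$ with $0\le n<n_*$ and $1\le k\le h$, let $\Gc_t$ be generated by
$S_n$ and the events $\{U\in S_{n,j},\ \max S_{n,j}<k\}$. Let $\Gc_0$ be
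trivial, and let $\Gc_t:=\sigma(U)$ for $t>n_*h$. This is a filtration. For
$t\ge1$ congruent to $k\in\{1,\dots,h\}$, put $M_t:=h'\,\P[U=k\,|\,\Gc_t]$ if
$k\le h'$, and $M_t:=1$ otherwise. Then $\E[M_t\,|\,\Gc_{t-h}]=M_{t-h}$. So
$Y_t:=M_t/M_{t-h}$, with $0/0:=1$, defines a null model whose products are
the $M_t$.

Suppose that $U\in S_{n,m+1}$, and let $k\in S_{n,j}$ with $j\le m$. At date
$nh+k$, the conditional law of $U$ is uniform on
$S_{n,j}\cup\dots\cup S_{n,m+1}$, a set of size $\#S_n\,\rho^{j-1}$. The sum
of $\P[U=k\,|\,\Gc_{nh+k}]$ over $k\in S_{n,j}$ is therefore $1/q$, and
\[
\bar M_{(n+1)h}\ge\frac{h'}h\,\frac mq .
\]
Given $S_n$, the event $\{U\in S_{n,m+1}\}$ has probability
$\rho^m\ge(\log h)^{\varepsilon-1}$. The probability that it occurs for some
$n<n_*$ is $1-(1-\rho^m)^{n_*}$. This tends to $1$, because
$n_*\rho^m\to\infty$. Hence
\[
\liminf_{h\to\infty}\frac{c_h}{\log\log h}
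\ge\frac{1-\varepsilon}{q\,|\log(1-1/q)|} .
\]
It remains to let $\varepsilon\to0$ and $q\to\infty$. \ep

\begin{Remark}{\rm
The same correction is needed at each fixed level $\alpha$. Precede the model
of step 5 by $h$ dates at which $Y_t=\one_B/\P[B]$, where $B$ is an
independent event whose probability is slightly larger than $\alpha$. On $B$,
all later values of $\bar M$ are divided by $\P[B]$. So the smallest valid
threshold at level $\alpha$ is asymptotic to $\alpha^{-1}\log\log h$.}
\end{Remark}

\end{document}
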